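# Unitarity and the Egorov property for quantum maps defined by generating functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple way to quantize a map of the torus is to evaluate the Van Vleck kernel of its generating function on a grid of spacing $1/N$. Bäcker asked for which generating functions the resulting matrix is unitary and has the Egorov property. We answer this question for all smooth maps of the two-torus, and for all real-analytic maps in any number of degrees of freedom. In both cases unitarity for infinitely many $N$ implies unitarity for all $N$. It holds exactly when the generating function has a triangular form, for which the matrix is a product of kicks and partial Fourier transforms. The Egorov property is equivalent to an arithmetic condition on $N$.

On the two-torus we also find the sharp regularity threshold. Unitarity for infinitely many $N$ forces the triangular form in the class $C^{3,1}$. For every weaker modulus of continuity of the third derivatives it does not, and there are even Anosov counterexamples.

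## 1 Introduction

Quantized torus maps are standard test cases in quantum chaos, because their time evolution is a finite matrix. The quickest way to obtain such a matrix is to sample the Van Vleck kernel of a generating function. For the standard map and for suitable sheared cat maps the result is unitary, see e.g. [1–4]. In general, kernels of this type are only expected to be unitary to leading semiclassical order, see e.g. [5]. Bäcker [1, sec. 2.2] posed as an open question which generating functions give unitary matrices with the Egorov property.

The rigorous literature avoids this question by quantizing in other ways. One either factorizes the map into linear maps and Hamiltonian flows or shears [6,7], or unitarizes a Toeplitz operator [8]. These constructions do not decide when the sampled kernel itself is unitary, and we know of no earlier classification.

Two related subjects should be mentioned. The unitary matrices which turn out to occur are iterated Diţă deformations of Fourier matrices [9,10], so their unitarity is known. The new point is that there are no others. For orthonormal bases of exponentials $e^{2\pi i n\cdot\varphi(x)}$, Gabardo, Lai and Oussa [11] proved rigidity in one dimension and found nonlinear examples in higher dimensions. In their setting the phase is linear in $n$, whereas here it is nonlinear in both variables.

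Section 2 gives the setting and the results. Unitarity is treated in section 3 and the Egorov property in section 4. The examples of low regularity are constructed in section 5.

## 2 Maps on the torus

### 2.1 Generating functions and some examples

Let $P$ be a symplectic diffeomorphism of $\mathbb T^{2d}$; for $d=1$ this is an area-preserving map. A lift $\tilde P$ satisfies $\tilde P(z+k)=\tilde P(z)+Ak$ for $k\in\mathbb Z^{2d}$. Here $A$ is an integer symplectic matrix with $d\times d$ blocks $A_{ij}$, and we put $B=A_{12}$. We call $S\in C^2(\mathbb R^{2d})$ a generating function of $P$ if $(q',p')=\tilde P(q,p)$ is equivalent to
$$p=-S_q(q',q),\qquad p'=S_{q'}(q',q).$$
The maps $(q',q)\mapsto(q,p)$ and $(q',q)\mapsto(q',p')$ are then diffeomorphisms, so $\det S_{q'q}\ne0$. For fixed $q$ the map $p\mapsto q'$ is onto and at bounded distance from $p\mapsto Bp$, so $\det B\neq0$.

Two examples are the standard map and the perturbed cat map of [1],
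$$S=\tfrac12(q-q')^2+\tfrac{\kappa}{4\pi^2}\cos2\pi q,\qquad S=q'^2-qq'+q^2+\tfrac{\kappa}{4\pi^2}\sin 2\pi q. \tag{1}$$
A third one, whose perturbation couples $q$ and $q'$, is
$$S=q'^2-qq'+q^2+\tfrac{\kappa}{4\pi^2}\sin2\pi q\,\sin2\pi q',\qquad 0<|\kappa|<1. \tag{2}$$
For small $\kappa$ it generates an Anosov map.

### 2.2 Quantization

We write $e(t)=e^{2\pi it}$, $h=1/N$ and $G_N=h\mathbb Z^d/\mathbb Z^d$. On $\ell^2(G_N)$ consider the matrix
$$U_N(q',q)=h^{d/2}\,|\det S_{q'q}(q',q)|^{1/2}\,e\big(NS(q',q)\big), \tag{3}$$
where grid points are represented in $[0,1)^d$. For $d=1$ this is the prescription of [1].

We use periodic boundary conditions and the Weyl quantization
$$\mathrm{Op}(f)=\sum_{k,l\in\mathbb Z^d}\hat f(k,l)\,T_{k,l},\qquad (T_{k,l}v)(q)=e\big(k\cdot(q+hl/2)\big)\,v(q+hl),$$
where $f=\sum\hat f(k,l)e(k\cdot q+l\cdot p)$. The Egorov property along an infinite set $\mathcal N\subset\mathbb N$ means that, for all $f\in C^\infty(\mathbb T^{2d})$,
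$$\|U_N^{-1}\mathrm{Op}(f)U_N-\mathrm{Op}(f\circ P)\|\to0\qquad(N\to\infty,\ N\in\mathcal N).$$

There is a topological obstruction to unitarity. The map $q'\mapsto -S_q(q',0)$ induces a diffeomorphism $\mathbb R^d/B\mathbb Z^d\to\mathbb T^d$. So the positive function $|\det S_{q'q}(\cdot,0)|$ has integral $1$ over $\mathbb R^d/B\mathbb Z^d$, which consists of $|\det B|$ unit cubes. The squared norm of the column $q=0$ of $U_N$ tends to the integral over just one of these cubes. Hence
$$|\det B|>1\quad\Longrightarrow\quad\liminf_{N\to\infty}\|U_N^*U_N-1\|>0. \tag{4}$$

Suppose now that $|\det B|=1$. Since $\tilde P-A$ is periodic, the gradient of $S$ differs from that of the quadratic generating function of $A$ by a $\mathbb Z^{2d}$-periodic function. Therefore
$$S=x\cdot y+\phi(x,y)+Q_0(q)+Q_1(q'),\qquad x=-B^{-1}q',\quad y=q. \tag{5}$$
Here $\phi$ is $\mathbb Z^{2d}$-periodic and $Q_i(z)=\frac12z\cdot M_iz+c_i\cdot z$, with $c_i\in\mathbb R^d$ and symmetric integer matrices $M_0=B^{-1}A_{11}$, $M_1=A_{22}B^{-1}$. We define
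$$\beta=(\beta_0,\beta_1)\in\mathbb R^{2d},\qquad\beta_i=c_i+\tfrac12\operatorname{diag}M_i .$$

The maps $x\mapsto x+\phi_y(x,y)$ and $y\mapsto y+\phi_x(x,y)$ are diffeomorphisms of $\mathbb T^d$ homotopic to the identity. Thus
$$J:=\det(1+\phi_{xy})>0,\qquad\int_{\mathbb T^d} J\,dx=\int_{\mathbb T^d} J\,dy=1. \tag{6}$$
Conversely, every periodic $\phi\in C^2$ with $J>0$ gives a generating function, because a local diffeomorphism of the torus homotopic to the identity is a diffeomorphism.

Up to a permutation of rows and diagonal unitary factors, $U_N$ equals
$$V_N(x,y)=h^{d/2}J(x,y)^{1/2}\,e\big(N(x\cdot y+\phi(x,y))\big),\qquad x,y\in G_N .$$
For questions of unitarity we may therefore work with $V_N$.

### 2.3 Conditions on the generating function

We call $\phi$ *triangular* if there is $R\in GL(d,\mathbb Z)$ such that, with $\xi=R^Tx$ and $\eta=R^{-1}y$,
$$\phi=\sum_{i=0}^d\phi_i(\xi_1,\dots,\xi_i,\eta_{i+1},\dots,\eta_d) \tag{7}$$
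for periodic functions $\phi_i$. For $d=1$ this means $\phi=\phi_0(y)+\phi_1(x)$. For $d=2$ there is one further term, $\phi_1(\xi_1,\eta_2)$, between the two kicks.

**Theorem 1.** *Let $d\ge1$ and let $S$ be real-analytic. The following are equivalent:*

- *(a) $U_N$ is unitary for all $N$;*
- *(b) $U_N$ is unitary for infinitely many $N$;*
- *(c) $|\det B|=1$ and $\phi$ is triangular.*

On the two-torus much less regularity suffices, and approximate unitarity is enough.

**Theorem 2.** *Let $d=1$ and let $S_{q'q}$ be locally in the Sobolev space $H^2$, as is the case for $S\in C^{3,1}$. Then (a), (b) and (c) are equivalent to each other and to*
$$\liminf_{N\to\infty}N^2\,\|U_N^*U_N-1\|=0. \tag{8}$$

**Theorem 3.** *Let $d\geq1$, $S\in C^\infty$ and $|\det B|=1$. Then $\|U_N^*U_N-1\|=O(N^{-2})$. The Egorov property holds along $\mathcal N$ if and only if $\operatorname{dist}(N\beta,\mathbb Z^{2d})\to0$ along $\mathcal N$. For $\mathcal N=\mathbb N$ this means $\beta\in\mathbb Z^{2d}$.*

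The condition on $N\beta$ is an asymptotic form of the quantum boundary conditions studied in [6,12]. Theorems 2 and 3 together answer the question of [1].

**Corollary.** *For a smooth generating function of a map of $\mathbb T^2$, the matrices $U_N$, $N\in\mathbb N$, are unitary and have the Egorov property if and only if*
$$S=\pm qq'+\tfrac{M_0}2q^2+c_0q+\tfrac{M_1}2q'^2+c_1q'+f_0(q)+f_1(q'),$$
*with periodic $f_0,f_1$, integers $M_0,M_1$, and $c_i+M_i/2\in\mathbb Z$.*

Both examples in (1) are unitary. The perturbed cat map has the Egorov property along all $N$. The standard map has it along even $N$, but not along odd $N$. The example (2) has the Egorov property, but for large $N$ its defect $\|U_N^*U_N-1\|$ lies between two positive multiples of $N^{-2}$.

The regularity in Theorem 2 is sharp. For a nondecreasing function $\omega$ put
$$\|g\|_{3,\omega}=\|g\|_{C^3}+\sup_{z\ne z'}\frac{|D^3g(z)-D^3g(z')|}{\omega(|z-z'|)} .$$

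**Theorem 4.** *Let $d=1$, $S\in C^\infty$ and $|B|=1$. Let $\mathcal N$ be infinite, let $\varepsilon>0$, and suppose $\omega(t)/t\to\infty$ as $t\to0$. Then there are a generating function $S_\infty=S+g$, with $g$ periodic and $\|g\|_{3,\omega}<\varepsilon$, and $N_1<N_2<\dots$ in $\mathcal N$, such that all matrices $U_{N_k}$ of $S_\infty$ are exactly unitary. If $\operatorname{dist}(N\beta,\mathbb Z^2)\to0$ along $\mathcal N$, they can be chosen to have the Egorov property as well.*

Apply this to (2) with small $\kappa$ and $\varepsilon$, and with $\omega(t)=t\log(1/t)$ near $0$. The result is an Anosov map whose generating function lies in $C^{3,\alpha}$ for every $\alpha<1$ and is not triangular. Nevertheless (3) is a quantum map for it along a sequence of $N$.

## 3 Unitarity

By (4) we may assume $|\det B|=1$ throughout. Integrals without limits are over the torus.

### 3.1 Overlap integrals

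Let $\phi$ be smooth, and put
$$F(x;y,t)=\sqrt{J(x,y)J(x,y+t)},\qquad\psi(x;y,t)=\phi(x,y+t)-\phi(x,y).$$
Both functions are periodic in $t$. For $m\in\mathbb Z^d$ and $s\in\mathbb R$ define
$$I_m(s,y)=\int F(x;y,sm)\,e(\Theta)\,dx,\qquad \Theta=m\cdot x+\int_0^1m\cdot\phi_y(x,y+\tau sm)\,d\tau .$$
For $s\ne0$ we have $\Theta=m\cdot x+\psi(x;y,sm)/s$. By (6), $I_0=1$.

For $y\in G_N$ and $r\in\mathbb Z^d$, Poisson summation in $x$ and periodicity in $t$ give
$$(V_N^*V_N)(y,y+hr)=h^d\sum_{x\in G_N}F(x;y,hr)\,e\big(r\cdot x+N\psi(x;y,hr)\big)=\sum_{m\equiv r\ (\mathrm{mod}\ N)}I_m(h,y). \tag{9}$$

**Lemma 1.** *For $m\neq0$ and all $k,n\ge0$ one has $|\partial_s^kI_m(s,y)|\le C_{k,n}|m|^{-n}$, uniformly in $s$ and $y$. Moreover $I_m(0,y)=\partial_sI_m(0,y)=0$.*

*Proof.* The map $y\mapsto y+\phi_x(x,y)$ has a Lipschitz inverse on $\mathbb R^d$, uniformly in $x$. For $s\ne0$, $\nabla_x\Theta$ is its increment from $y$ to $y+sm$, divided by $s$. Hence $|\nabla_x\Theta|\ge c|m|$, and by continuity this also holds at $s=0$. All $x$-derivatives of $\Theta$ are $O(|m|)$, and each $s$-derivative of the integrand costs at most a factor $|m|^2$. Repeated integration by parts in $x$ gives the bound.

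The substitution $x\mapsto x+\phi_y$ has Jacobian $J$, so $I_m(0,y)=0$ for all $y$. The function $s\mapsto I_m(s,y-sm/2)$ is even, as is seen from the definition. Differentiating it at $s=0$ gives $\partial_sI_m(0,y)=\frac12m\cdot\partial_yI_m(0,y)=0$. ∎

Let $E=V_N^*V_N-1$. By (9) and Lemma 1,
$$\max_y\sum_{y'}|E(y,y')|\le Ch^2 . \tag{10}$$
As $E$ is Hermitian, $\|E\|\le Ch^2$. This is the first statement of Theorem 3.

### 3.2 Unitary matrices I: Analytic generating functions

We first show (c)⇒(a), which needs no analyticity. The change of variables in (7) permutes the grids and preserves $x\cdot y$. The matrix $\phi_{\xi\eta}$ is strictly upper triangular, so $J=1$. Let $\mathcal F_i$ be the unitary discrete Fourier transform taking the variable $\eta_i$ to $\xi_i$. Then
$$V_N=e(N\phi_d)\,\mathcal F_d\,e(N\phi_{d-1})\cdots e(N\phi_1)\,\mathcal F_1\,e(N\phi_0), \tag{11}$$
which is unitary.

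It remains to prove (b)⇒(c). The idea is to continue the overlap integrals analytically from $s=h$ to large $s$, where the periodicity of $\phi$ turns them into algebraic conditions.

**Step 1: the overlap integrals vanish identically.** Fix $m\neq0$ and let $N\to\infty$ through values for which $V_N$ is unitary. For large $N$ the left side of (9) with $r=m$ is zero. The terms on the right other than $I_m$ have indices of size at least $N-|m|$. By Lemma 1, $I_m(h,y)=O(h^n)$ for every $n$, uniformly in $y\in G_N$.

Suppose the $s$-derivatives of $I_m$ of order less than $k$ vanish at $s=0$ for all $y$. Taylor's formula then gives $\partial_s^kI_m(0,y)=O(h)$ on $G_N$. The grids become dense, so this derivative vanishes for all $y$ too. By induction all derivatives vanish at $s=0$. Since $I_m(s,y)$ is real-analytic in $s\in\mathbb R$,
$$I_m(s,y)=0\qquad\text{for all }m\ne0,\ s\in\mathbb R,\ y\in\mathbb T^d. \tag{12}$$

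**Step 2: a hidden period.** Fix $y$ and $t=r/\ell\notin\mathbb Z^d$, with $r\in\mathbb Z^d$ and $\ell\in\mathbb N$. Write $F(x)$ and $\psi(x)$ for $F(x;y,t)$ and $\psi(x;y,t)$. We claim that there is $j\in\mathbb Z^d$ with
$$r\cdot j\not\equiv0\pmod\ell\qquad\text{and}\qquad\psi(x+j/\ell)=\psi(x)\ \text{ for all }x. \tag{13}$$

Let $m\equiv r\pmod\ell$; in particular $m\ne0$. For $s=K+1/\ell$ with $K\in\mathbb N$ we have $sm\equiv t$ modulo $\mathbb Z^d$. So (12) gives
$$\int F(x)\,e(\lambda\psi(x))\,e(m\cdot x)\,dx=0$$
for $\lambda=(K+1/\ell)^{-1}$. The left side is entire in $\lambda$ and these values accumulate at $0$. The identity therefore holds for all $\lambda$.

It holds for every $m$ in the residue class of $r$, which means that
$$\sum_{j\in(\mathbb Z/\ell\mathbb Z)^d}e(r\cdot j/\ell)\,F(x+j/\ell)\,e\big(\lambda\psi(x+j/\ell)\big)=0\qquad\text{for all }x,\lambda.$$
Indeed, the integral of this sum against $e(m\cdot x)$ is $\ell^d$ times the previous integral if $m\equiv r$, and zero otherwise.

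Fix $x$. Exponentials in $\lambda$ with different frequencies are linearly independent. Hence the numbers $e(r\cdot j/\ell)F(x+j/\ell)$, summed over those $j$ with $\psi(x+j/\ell)=\psi(x)$, add up to zero. This sum includes $j=0$, and $F>0$. So one of these $j$ has $r\cdot j\not\equiv0\pmod \ell$.

There are only finitely many $j$, so one of them works on a set of $x$ of positive measure. By analyticity it works for all $x$. This proves (13).

**Step 3: construction of a flag.** Write $\phi=\sum\hat\phi(a,n)e(a\cdot x+n\cdot y)$. For a rational subspace $L\subset\mathbb R^d$ define the rational subspace
$$\Lambda(L)=\operatorname{span}\{a\in\mathbb Z^d:\ \hat\phi(a,n)\neq0\text{ for some }n\notin L^\perp\}.$$
It increases with $L$. We claim that $\Lambda(L)\ne L$ whenever $L\neq0$.

Otherwise $L$ has a basis of integer vectors $a^1,\dots,a^k$ with $\hat\phi(a^i,n^i)\ne0$ for some $n^i\notin L^\perp$. Let $g_i(y,t)$ be the Fourier coefficient of $\psi(\cdot\,;y,t)$ at frequency $a^i$. It is analytic on $\mathbb T^d\times L$. It is not identically zero there, because its coefficient at the $y$-frequency $n^i$ is $\hat\phi(a^i,n^i)(e(n^i\cdot t)-1)$. So all the $g_i$ are nonzero on some nonempty open subset of $\mathbb T^d\times L$.

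This subset contains a point $(y,t)$ with $t=r/\ell$ and $r\in\mathbb Za^1+\dots+\mathbb Za^k$. Since $g_1(y,t)\ne0$, we have $t\notin\mathbb Z^d$. Take $j$ from (13). As $\psi$ has period $j/\ell$ and $g_i(y,t)\neq0$, we get $a^i\cdot j\equiv0\pmod\ell$ for all $i$. Then $r\cdot j\equiv0\pmod\ell$, contradicting (13). The claim follows.

Now start from $L_d=\mathbb R^d$. Suppose $L_i$ is rational of dimension $i\geq1$ and $\Lambda(L_i)\subset L_i$. By the claim the inclusion is proper, so there is a rational $L_{i-1}$ of dimension $i-1$ with
$$\Lambda(L_i)\subset L_{i-1}\subset L_i .$$
Then $\Lambda(L_{i-1})\subset\Lambda(L_i)\subset L_{i-1}$, and the construction continues down to $L_0=0$.

Let $\hat\phi(a,n)\ne0$, and let $i$ be maximal with $n\in L_i^\perp$. If $i<d$ then $a\in\Lambda(L_{i+1})\subset L_i$. If $i=d$ then trivially $a\in L_i$. Choose $R\in GL(d,\mathbb Z)$ whose first $i$ columns span $L_i$ for every $i$; this is possible for any rational flag. Then $a\cdot x$ depends only on $\xi_1,\dots,\xi_i$, and $n\cdot y$ only on $\eta_{i+1},\dots,\eta_d$. Grouping the Fourier series according to $i$ gives (7). This proves Theorem 1. ∎

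For $d\ge3$ analyticity cannot be replaced by smoothness. Take nonzero $\chi_1,\chi_2\in C^\infty(\mathbb T)$ with disjoint supports and
$$\phi=\chi_1(y_3)\sin2\pi x_1\sin2\pi y_2+\chi_2(y_3)\sin2\pi x_2\sin2\pi y_1 .$$
Here $J=1$, and for each fixed $y_3$ the function is triangular in the first two pairs of variables. Thus $V_N$ is a block-diagonal unitary matrix followed by Fourier transforms in the remaining variables, and it is unitary for all $N$. But $\operatorname{tr}\big(\phi_{xy}(z)\phi_{xy}(z')\big)\ne0$ for suitable points $z,z'$. This is impossible for a triangular function, where $\phi_{xy}=R\,\phi_{\xi\eta}R^{-1}$.

### 3.3 Unitary matrices II: One degree of freedom

For Theorem 2 we only have to show that (8) implies (c). Put $u=J=1+\phi_{xy}$, so that $u\in H^2(\mathbb T^2)$ and $u>0$. Subtracting a function of $y$ from $\phi$ changes only the phases of the columns, so we may assume $\int\phi\,dx=0$. Then $\partial_x\phi_y=u-1$ shows that $\phi_y\in H^2(\mathbb T^2)$.

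Fix an integer $m\ne0$ and $\chi\in C^\infty(\mathbb T)$. Let $t=mh$, $u_\pm=u(x,y\pm t/2)$ and
$$p_t=x+\int_{-1/2}^{1/2}\phi_y(x,y+\tau t)\,d\tau,\qquad g_t=\chi(y)\sqrt{u_+u_-}\;e(mp_t).$$
For $y\in G_N+t/2$ one has
$$(V_N^*V_N)(y-t/2,\,y+t/2)=h\sum_{x\in G_N}\sqrt{u_+u_-}\;e(mp_t).$$
For $N>|m|$ this entry is off the diagonal. Along a sequence realizing (8), the average of $g_t$ over the grid $G_N\times(G_N+t/2)$ is therefore $o(h^2)$.

We replace this average by an integral. The space $H^2(\mathbb T^2)$ is a Banach algebra on which translations and composition with smooth functions act continuously. Hence $g_t\to g_0$ in $H^2$ as $t\to0$. By the Cauchy–Schwarz inequality, the error of the Riemann sum is at most
$$\sum_{n\in\mathbb Z^2\setminus0}|\hat g_t(Nn)|\le Ch^2\Big(\sum_{|n|\ge N}|n|^4|\hat g_t(n)|^2\Big)^{1/2}=o(h^2).$$
So $\iint g_t\,dx\,dy=o(h^2)$.

Next we remove the leading term by changing variables to $p_t$, a device known as the Kuranishi trick. Let
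$$\bar u=\partial_xp_t=\int_{-1/2}^{1/2}u(x,y+\tau t)\,d\tau .$$
Since $p_t$ increases by $1$ over a period in $x$, we have $\int\bar u\,e(mp_t)\,dx=0$. Thus
$$\iint\chi(y)\,\frac{\sqrt{u_+u_-}-\bar u}{t^2}\,e(mp_t)\,dx\,dy\to0. \tag{14}$$
By the error formula of the trapezoidal rule,
$$\frac{\sqrt{u_+u_-}-\bar u}{t^2}=\frac12\int_{-1/2}^{1/2}\big(\tfrac14-\tau^2\big)u_{yy}(x,y+\tau t)\,d\tau-\frac12\Big(\frac{\sqrt{u_+}-\sqrt{u_-}}{t}\Big)^2 .$$
The right side converges in $L^1$ to $u\Sigma/12$, where
$$\Sigma=\frac{u_{yy}}u-\frac32\Big(\frac{u_y}u\Big)^2$$
is the Schwarzian derivative of $y\mapsto y+\phi_x(x,y)$. Also $p_t\to p_0$ uniformly. So (14) gives
$$\iint\chi(y)\,\Sigma\;e(mp_0)\,u\,dx\,dy=0\qquad\text{for all }m\ne0\text{ and all }\chi.$$
The map $(x,y)\mapsto(p_0,y)$ is a $C^1$ diffeomorphism of $\mathbb T^2$ with Jacobian $u$. In these coordinates every Fourier coefficient of $\Sigma$ with $m\neq0$ vanishes. Hence $\Sigma=\sigma(y)$ almost everywhere, for some $\sigma\in L^1(\mathbb T)$.

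Put $w=u^{-1/2}$. Differentiation gives $w_{yy}=-\frac12\Sigma w$. For almost every $x$, the function $w(x,\cdot)\in H^2(\mathbb T)$ is thus a positive periodic solution of the same equation $w''+\frac12\sigma w=0$. Two such solutions $w_1,w_2$ have a constant Wronskian $c$, and $(w_2/w_1)'=c/w_1^2$. Periodicity forces $c=0$, so they are proportional.

Since $\int u\,dy=1$ for every $x$, the continuous function $u$ is independent of $x$. Then $\int u\,dx=1$ gives $u=1$. So $\phi_{xy}=0$, which is (c). ∎

## 4 The Egorov property

We now prove the second statement of Theorem 3. Choose $\gamma=(\gamma_0,\gamma_1)\in[-\frac12,\frac12)^{2d}$ with $\gamma\equiv N\beta$ modulo $\mathbb Z^{2d}$. For a smooth periodic amplitude $b$ put
$$K[b](q',q)=h^{d/2}\,b(q',q)\,e\big(NS(q',q)-\gamma_1\cdot q'-\gamma_0\cdot q\big).$$
By (5), shifting a grid point $q$ or $q'$ by the $i$-th unit vector changes $NS$ by $N\beta_{0,i}$ or $N\beta_{1,i}$, modulo integers. So this kernel is periodic on the grid.

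Let $a=|\det S_{q'q}|^{1/2}$ and $\tilde U=K[a]$. Then
$$U_N=D_1\tilde UD_0,$$
where $D_i$ is multiplication by $e(\gamma_i\cdot q)$ for $q\in[0,1)^d$. By (10) all singular values of $\tilde U$ are $1+O(h^2)$. Expanding $b/a$ in a Fourier series gives $\|K[b]\|\le C\|b\|_{C^{2d+1}}$.

### 4.1 Sufficiency

A direct computation gives $T_{k,l}K[a]=K[b]$ with
$$b=a(q'+hl,q)\;e\Big(k\cdot(q'+hl/2)-h\gamma_1\cdot l+\int_0^1l\cdot S_{q'}(q'+\tau hl,q)\,d\tau\Big).$$
This amplitude is periodic, because $S_{q'}$ changes by integer vectors under integer shifts. In $C^{2d+1}$ it differs from $a\,e(k\cdot q'+l\cdot S_{q'})$ by at most $h$ times a polynomial in $|k|+|l|$. In the same way, $K[a]T_{k,l}$ has amplitude $a\,e(k\cdot q-l\cdot S_q)$ up to such an error.

Summing over $k$ and $l$ gives, for smooth $f$ and $g$,
$$\mathrm{Op}(f)\tilde U=K[a\,f(q',S_{q'})]+O(h),\qquad\tilde U\,\mathrm{Op}(g)=K[a\,g(q,-S_q)]+O(h).$$
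For $g=f\circ P$ the two amplitudes agree, so
$$\|\mathrm{Op}(f)\tilde U-\tilde U\,\mathrm{Op}(f\circ P)\|=O(h). \tag{15}$$
If $\gamma\to0$, then $D_0,D_1\to1$ in norm, and the Egorov property of $U_N$ follows.

### 4.2 Necessity

Assume the Egorov property along $\mathcal N$. For $g=f\circ P$ put
$$X=D_1^*\mathrm{Op}(f)D_1-\mathrm{Op}(f),\qquad Y=D_0\mathrm{Op}(g)D_0^*-\mathrm{Op}(g).$$
Comparison with (15) gives $\|X\tilde U-\tilde UY\|\to0$.

Call a sequence of vectors $v$ *flat* if its entries are $O(h^{d/2})$. Conjugation by $D_i$ or $D_i^*$ changes the entries of $T_{k,l}$ by $O(h|l|)$. The only exceptions are the $O(|l|N^{d-1})$ sites at which the shift crosses the boundary of $[0,1)^d$. The change applied to a flat vector therefore has norm $O((h|l|)^{1/2})$. Summing over $k,l$ shows that $Xv\to0$ and $Yv\to0$ for flat $v$.

Let $\delta$ be the unit vector at the origin of $G_N$. The vector $v=\tilde U^*\delta$ is flat, and $\tilde Uv=\delta+O(h^2)$. Hence $X\delta\to0$. For $f=e(p_i)$ we have
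$$\|X\delta\|=\big|e\big((1-h)\gamma_{1,i}\big)-1\big|,$$
so $\gamma_1\to0$.

The vector $\tilde U\delta$ is flat as well, so $\tilde UY\delta\to0$ and hence $Y\delta\to0$. Choosing $f$ such that $g=e(p_i)$ gives $\gamma_0\to0$.

Finally, if $\operatorname{dist}(N\beta,\mathbb Z^{2d})\to0$ along all integers, then subtracting consecutive terms gives $\beta\in\mathbb Z^{2d}$. This proves Theorem 3. ∎

## 5 Generating functions of low regularity

The matrix (3) sees $\phi$ and $u=1+\phi_{xy}$ only at grid points, where they can be adjusted independently. We first find a unitary matrix close to $V_N$ and then realize it by a small change of $\phi$. Repeating this on ever finer grids, in the spirit of Nash's iteration [13], proves Theorem 4. Here $d=1$.

### 5.1 Correcting the matrix

**Lemma 2.** *Let $\phi$ be smooth with $u>0$, and let $Z\subset\mathbb T^2$ be finite. For large $N$ there is a unitary matrix $W$ with $\|W-V_N\|\le Ch^2$ and*
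$$W(z)=V_N(z)\,(1+\mu(z))^{1/2}e(\nu(z)),\qquad z\in G_N^2,$$
*where $\mu,\nu$ are real, $|\mu|\le Ch^2$, $|\nu|\le Ch^3$, and $\mu=\nu=0$ on $Z\cap G_N^2$. The constant $C$ does not depend on $N$.*

*Proof.* Write $V=V_N$; its entries have modulus comparable to $h^{1/2}$. As in [8] we start from the polar factor $W_0=V(1+E)^{-1/2}$, which is unitary and within $O(h^2)$ of $V$. By (10) and the binomial series,
$$W_0=V-\tfrac12VE+O(h^{9/2})$$
entrywise. By (9),
$$(VE)(x,y)=\sum_{m\neq0}V(x,y+mh)\,\overline{I_m(h,y)} .$$
We have $V(x,y+mh)/V(x,y)=e(m(x+\phi_y))+O(m^2h)$. Lemma 1 gives $I_m(h,y)=h^2b_m(y)+O(h^3|m|^{-4})$ with $b_m=\frac12\partial_s^2I_m(0,\cdot)=O(|m|^{-4})$. Therefore
$$\frac{W_0(x,y)}{V(x,y)}=1-\frac{h^2}2\sum_{m\ne0}\overline{b_m(y)}\,e\big(m(x+\phi_y)\big)+O(h^3). \tag{16}$$
Since $I_{-m}(-s,y)=\overline{I_m(s,y)}$, we have $b_{-m}=\overline{b_m}$. So the sum in (16) is real, and the phase of $W_0/V$ is $O(h^3)$.

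It remains to restore the entries on $Z_N=Z\cap G_N^2$. By (16), $|V-W_0|\le C_0h^{5/2}$ entrywise. Let $X$ range over the matrices supported on $Z_N$ whose entries have modulus at most $2C_0h^{5/2}$. Put
$$W(X)=W_0\exp(W_0^*X-X^*W_0).$$
This matrix is unitary, and $W(X)=W_0+X-W_0X^*W_0+O(\|X\|^2)$. The number of nonzero entries of $X$ is bounded and the entries of $W_0$ are $O(h^{1/2})$. Hence
$$\rho(X):=W(X)-W_0-X=O(h^{7/2})$$
entrywise.

For large $N$ the continuous map $X\mapsto(V-W_0-\rho(X))|_{Z_N}$ sends this compact convex set of matrices into itself. By Brouwer's theorem it has a fixed point $X$, and then $W=W(X)$ agrees with $V$ on $Z_N$. Off $Z_N$ we have $W/V=W_0/V+O(h^3)$. Finally $\|W-W_0\|=O(h^{5/2})$. Together with (16) this gives the lemma. ∎

### 5.2 Correcting the generating function

We may assume $\varepsilon<\frac12\min u$. Put $S_0=S$ and $N_0=1$. Suppose a smooth $S_{k-1}$ has been constructed, with periodic part $\phi$ and $u=1+\phi_{xy}$. Let $Z=\bigcup_{1\le i<k}G_{N_i}^2$, and apply Lemma 2 with a large $N\in\mathcal N$.

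Fix $\chi\in C_c^\infty((-1,1)^2)$ equal to $1$ near the origin, and put $\theta=1/(2N_{k-1})$. Define the periodic function
$$g_k(x,y)=\sum_{z=(x_0,y_0)\in h\mathbb Z^2}\chi\Big(\frac{x-x_0}{\theta h},\frac{y-y_0}{\theta h}\Big)\Big[h\nu(z)+\mu(z)u(z)(x-x_0)(y-y_0)\Big].$$
The terms have disjoint supports. At each grid point, adding $g_k$ changes $N\phi$ by $\nu$ and multiplies $u$ by $1+\mu$. So the matrix $V_N$ of $S_k=S_{k-1}+g_k$ is exactly $W$.

The function $g_k$ vanishes near $Z$. Indeed, a point of $Z$ on the new grid has $\mu=\nu=0$. Any other point of $Z$ has distance at least $h/N_{k-1}$ from the new grid in the maximum norm. Hence the matrices for $N_1,\dots,N_{k-1}$ are unchanged.

The square bracket is $O(h^4)$ on the support of its cutoff, and each derivative costs a factor $O(h^{-1})$. Thus
$$\|g_k\|_{C^3}\le Ch,\qquad\|g_k\|_{C^4}\le C,$$
where $C$ depends on the earlier steps but not on $N$. Since $\omega$ is nondecreasing,
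$$\|g_k\|_{3,\omega}\le Ch+C\sup_{t>0}\frac{\min(t,h)}{\omega(t)}\le Ch+C\sup_{0<t\le h}\frac t{\omega(t)} .$$
This tends to zero as $N\to\infty$. We choose $N_k=N>N_{k-1}$ so large that $\|g_k\|_{3,\omega}\le2^{-k-1}\varepsilon$.

The sum $g=\sum_k g_k$ satisfies $\|g\|_{3,\omega}<\varepsilon$, and $u$ stays positive throughout. So $S_\infty=S+g$ is a generating function. Its matrix $U_{N_k}$ equals that of $S_k$ and is therefore unitary.

Suppose now that $\operatorname{dist}(N\beta,\mathbb Z^2)\to0$ along $\mathcal N$. Let $P_k$ be the map generated by $S_k$, and enumerate the Fourier exponentials on $\mathbb T^2$. Theorem 3 applies to $S_{k-1}$, and the matrices of $S_k$ and $S_{k-1}$ differ by $O(h^2)$ in norm. By taking $N_k$ larger we can thus arrange that
$$\|U_{N_k}^{-1}\mathrm{Op}(f)U_{N_k}-\mathrm{Op}(f\circ P_{k-1})\|\le1/k$$
for the first $k$ exponentials $f$.

As $S_k\to S_\infty$ in $C^3$, the maps $P_k$ converge in $C^2$ to the map $P_\infty$ generated by $S_\infty$. On $\mathbb T^2$ one has
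$$\|\mathrm{Op}(f)\|\le\sum|\hat f|\le C\|f\|_{C^2},$$
uniformly in $N$. In particular $\mathrm{Op}(f\circ P_\infty)$ is well defined. The Egorov property for $P_\infty$ follows for trigonometric polynomials, and by density for all smooth $f$. This proves Theorem 4. ∎

## 6 Concluding remarks

The results have two consequences for computations. First, for every smooth $S$ with $|\det B|=1$, all eigenvalues of $U_N$ lie within $O(N^{-2})$ of the unit circle. A plot of the eigenvalues will therefore hardly reveal a failure of unitarity, whereas for $d=1$ the quantity $N^2\|U_N^*U_N-1\|$ detects it. Second, in the settings of Theorems 1 and 2 every exactly unitary example has the factorization (11). It can be applied to a vector in $O(N^d\log N)$ operations by the fast Fourier transform.

Some questions are not settled here. For $d\ge2$ we have no classification of the generating functions which are smooth but not analytic; the example in section 3.2 shows that it must look different for $d\ge3$. The sequences in Theorem 4 are very sparse, and we do not know whether unitarity for *every* $N$ forces the triangular form below $C^{3,1}$. Finally, for $|\det B|>1$ the matrix (3) has to be replaced by a sum over windings as in [2], which we have not considered.
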